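# Sharp Lieb–Thirring inequalities and the number of eigenvalues for complex Schrödinger operators on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $-\Delta+V$ in $L_p(\mathbb H^d)$, $d\ge2$, with a complex potential $V\in L_r$. For every $r>d/2$ the discrete spectrum is finite, and we find the optimal power of $\|V\|_r$ in a bound on its cardinality. In particular, there are at most $C\int|V|^d$ discrete eigenvalues. For $r>(d+1)/2$ we determine all Lieb–Thirring inequalities with power weights and, up to constants, the region in which eigenvalues can lie.

## 1. Introduction

For Schrödinger operators on $\mathbb R^d$ with complex potentials, Lieb–Thirring inequalities hold for the eigenvalues outside a sector [13]. Weighted versions covering all discrete eigenvalues were proved in [11, 15, 12, 2]. The weights are needed, since eigenvalues may accumulate at every point of the essential spectrum [1, 3]. Moreover, the endpoint inequality proposed by Demuth, Hansmann and Katriel is false [7, 6, 4]. The known bounds on the total number of eigenvalues require much more than $V\in L_r$, for example exponential decay [14, 9].

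We work on hyperbolic space
$$\mathbb H=\{(y,t):y\in\mathbb R^{d-1},\ t>0\},\qquad ds^2=t^{-2}(dy^2+dt^2),\qquad d\ge2,$$
and put $\rho=(d-1)/2$. By [10], the spectrum of $-\Delta_p$ in $L_p(\mathbb H)$ is
$$\Sigma_p=\{\rho^2-z^2:|\operatorname{Re}z|\le\gamma_p\},\qquad \gamma_p=\rho\,|1-2/p|.$$
This is the half-line $[\rho^2,\infty)$ if $p=2$ and a parabolic region otherwise. We study $H_p=-\Delta_p+V$ under the standing assumption
$$1<p<\infty,\qquad V\in L_r(\mathbb H),\qquad d/2<r<\infty,\qquad r\ge\max(p,p')\ \text{ if }p\ne2. \tag{1.1}$$

Hansmann [18] treated the case $d=2$, $r\ge\max(p,p')$. He bounded individual eigenvalues and proved Lieb–Thirring inequalities that limit their speed of accumulation at $\partial\Sigma_p$. For $p=2$ and $d\ge3$, Chen [8] showed that the eigenvalues lie in a disk and that small potentials have none. The resolvent estimates of Germain and Léger [17] lead to a smaller disk. We know of no later improvement of the eigenvalue sums in [18].

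We show that the eigenvalues do not accumulate at all, and we replace the inequalities of [18] by optimal ones in every dimension.

## 2. Main results

We list the discrete eigenvalues of $H_p$, with algebraic multiplicity, as $\lambda_j=\rho^2-z_j^2$ with $\operatorname{Re}z_j>\gamma_p$. Their number is $N_p(V)$. We set
$$\langle z\rangle=1+|z|,\qquad \eta(z)=1+\operatorname{Re}z,\qquad \mathbb C_+=\{\operatorname{Re}z>0\}.$$
For $z\in\mathbb C_+$ and $\lambda=\rho^2-z^2$ one has $\langle z\rangle^2\asymp1+|\lambda|$ and $\langle z\rangle\eta(z)\asymp\langle z\rangle+\operatorname{dist}(\lambda,\Sigma_2)$. Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $d$ and on fixed parameters such as exponents.

### 2.1. Bounds on eigenvalues

**Theorem 2.1.** *Let $r>(d+1)/2$. Then, uniformly for $\operatorname{Re}z>\gamma_p$,*
$$\inf\big\{\|V\|_r^r:\ \rho^2-z^2\in\sigma_d(H_p)\big\}\asymp\langle z\rangle^{r-\rho}\,\eta(z)^{r-\rho-1}.$$

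Thus $\sigma_d(H_p)$ is bounded for every $p$, which answers the questions on large eigenvalues in [18, Section 2.1]. Chen's bound has $|z|$ on the right. The power $\langle z\rangle^{r-\rho}$ can be read off from [17, Theorem 1.2]. The factor involving $\eta$ has a Euclidean counterpart in [12], which was shown to be sharp in [3].

### 2.2. Lieb–Thirring inequalities

We begin with the number of eigenvalues. Put
$$\kappa(r)=\max\Big(r,\ d,\ \frac r{2r-d}\Big).$$

**Theorem 2.2.** *For every $r>d/2$ the number $N_p(V)$ is finite. The inequality*
$$N_p(V)\le C\|V\|_r^{\kappa}\qquad\text{for all }V\in L_r(\mathbb H)$$
*holds if $\kappa>\kappa(r)$ and fails if $\kappa<\kappa(r)$. It holds for $\kappa=\kappa(r)$ whenever $r>d^2/(2d-1)$.*

In particular $N_2(V)\le C\int|V|^d$, which is a Cwikel–Lieb–Rozenblum inequality for complex potentials. In the setting of [18] we obtain $N_p(V)\le C\int|V|^r$. The threshold $d^2/(2d-1)$ and the exponent $r/(2r-d)$ already occur in the Euclidean eigenvalue sums of [15].

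**Theorem 2.3.** *Let $r>(d+1)/2$ and $a,b\in\mathbb R$. The inequality*
$$\sum_j\eta(z_j)^a\langle z_j\rangle^b\le C\int_{\mathbb H}|V|^r\qquad\text{for all }V\in L_r(\mathbb H) \tag{2.1}$$
*holds if and only if*
$$b\le r-d,\qquad a+b\le2r-d,\qquad (a,b)\ne(r,r-d). \tag{2.2}$$

**Remark 2.4.** Theorem 2.3 covers all the pairs $(p,r)$ considered in [18], and its answer does not depend on $p$. For $d=p=2$, the weight of a large eigenvalue in [18, Theorem 2.5] is comparable to $(\operatorname{Re}z)^{r+\tau}|z|^{r-3-2\tau}$. The optimal weight with the same first exponent is $\eta(z)^{r+\tau}\langle z\rangle^{r-2-\tau}$. The excluded point $(r,r-d)$ is the analogue of the Demuth–Hansmann–Katriel inequality. Taking $a=0$ and $p=2$ gives
$$\sum_j(1+|\lambda_j|)^\gamma\le C\int|V|^{2\gamma+d},\qquad\gamma\ge0.$$
The exponent $2\gamma+d$ cannot be lowered. It is twice the exponent for real potentials.

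**Remark 2.5.** Two points remain open. For $d/2<r\le(d+1)/2$ our examples show that (2.2) is still necessary, but we do not know whether it is sufficient. For $r<d$, Theorem 2.2 identifies the exponent but leaves room for factors of lower order, such as logarithms.

### 2.3. On the proofs and the plan of the paper

The key fact is that the Birman–Schwinger operator of an $L_r$-potential continues analytically *through* the spectrum, in a Schatten class. This is a form of the Kunze–Stein phenomenon, which also underlies [8, 17]. Counting eigenvalues by such a continuation is the method of [14], where exponential decay of $V$ plays the role that curvature plays here.

To reach the endpoints in (2.2), we split $V$ at a height depending on the spectral parameter. We also use a local zero count whose constant does not depend on the size of $V$.

Section 3 reduces everything to $p=2$. Section 4 contains the continuation, and Section 5 proves Theorem 2.1. The zero count is proved in Section 6 and applied in Section 7. Section 8 gives the examples, and an appendix states the operator-theoretic facts we use.

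## 3. The operators

### 3.1. The Laplace–Beltrami operator and its Green function

Let $L=-\Delta_2-\rho^2\ge0$ and $R(z)=(L+z^2)^{-1}$. We write $\mathcal S_s$ for the Schatten classes, with $\|\cdot\|_{\mathcal S_\infty}$ the operator norm.

By the Plancherel theorem (see [17, Section 2]),
$$\|WF(\sqrt L)\|_{\mathcal S_2}=\|W\|_2\|F\|_{L_2(\nu)}$$
for a measure $\nu$ on $[0,\infty)$ with $d\nu\lesssim(1+\xi)^{d-1}d\xi$. Interpolation with the operator norm and Hölder's inequality give the Kato–Seiler–Simon bound
$$\|W_1F(\sqrt L)W_2\|_{\mathcal S_s}\le\|W_1\|_{q_1}\|W_2\|_{q_2}\|F\|_{L_s(\nu)},\qquad \tfrac1s=\tfrac1{q_1}+\tfrac1{q_2},\quad q_j\in[2,\infty]. \tag{3.1}$$

The kernel of $R(z)$ is $G_z(\operatorname{dist}(x,x'))$, where
$$G_z(t)=\frac1{2\pi^\rho}\sum_{n\ge0}\frac{\Gamma(\rho+n)}{\Gamma(\rho)\,n!}\,\frac{\Gamma(z+\rho+n)}{\Gamma(z+1+n)}\,e^{-(z+\rho+2n)t}. \tag{3.2}$$
This is the standard decaying radial solution $e^{-(z+\rho)t}\,{}_2F_1(\rho,z+\rho;z+1;e^{-2t})$, normalized to have the singularity of a fundamental solution at $t=0$.

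For $z>0$ all terms in (3.2) are positive, so $e^{-(\rho+z)t}\le C_zG_z(t)$. Hence
$$\text{the kernel } e^{-\beta\operatorname{dist}(x,x')}\text{ defines a bounded operator on }L_2\text{ if }\beta>\rho. \tag{3.3}$$

### 3.2. The Schrödinger operator

Since $2r>d$, (3.1) shows that $|V|^{1/2}(L+1)^{-1/2}$ is compact. We define $H_2$ as a form sum, as in Appendix (a).

Now let $r\ge\max(p,p')$. For real $z>\rho$ we have $G_z\in L_{r'}(\mathbb H)$, because $r>d/2$. The inequalities of Hölder and Young give
$$\|VR(z)\|_{L_p\to L_p}\le\|V\|_r\|G_z\|_{r'}. \tag{3.4}$$
The right side tends to $0$ as $z\to\infty$, since $G_z$ decreases to $0$. Approximating $V$ and $G_z$ by continuous functions of compact support shows that $VR(z)$ is compact. So $H_p=-\Delta_p+V$ is closed on the domain of $\Delta_p$. For $p=2$ this operator is the form sum.

**Proposition 3.1.** *We have $\sigma_{ess}(H_p)=\Sigma_p$ and $\sigma_d(H_p)=\sigma_d(H_2)\setminus\Sigma_p$, with equal algebraic multiplicities.*

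The first assertion confirms, for $1<p<\infty$, a conjecture made in [18].

*Proof.* Suppose that $-\Delta_p-\lambda$ is Fredholm. Its kernel is finite-dimensional and invariant under isometries. If $f$ is in the kernel, its translates towards infinity tend to zero weakly, hence in norm, so $f=0$. The same holds for the adjoint, so $\lambda\notin\Sigma_p$. Relative compactness now gives $\sigma_{ess}(H_p)=\Sigma_p$.

For the second assertion let $p\neq2$. We argue as in [19]. By (3.4) and the Neumann series, the resolvents of $H_p$ and $H_2$ exist and agree on $L_p\cap L_2$ for very negative $\lambda$. Both are meromorphic in the connected set $\mathbb C\setminus\Sigma_p$, so they agree there. Their Riesz projections have finite rank and agree on a subspace dense in both spaces. Hence the ranks are equal. ∎

From now on we work in $L_2$.

## 4. Estimates on the resolvent

We first estimate the derivative $Q(z)=R^{(d)}(z)$, whose kernel is bounded.

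### 4.1. Kernel and multiplier estimates

**Lemma 4.1.** *For $\operatorname{Re}z\ge-1/8$ and $t>0$,*
$$|\partial_z^dG_z(t)|\lesssim\langle z\rangle^{\rho-1}\eta(z)^{\rho-d}e^{-(\rho-5/32)t}.$$

*Proof.* Write $\eta=\eta(z)$. On the disk $|z'-z|\le(\eta+n)/32$ we have $\operatorname{Re}z'+n\ge-5/32$ and $1+|z'+n|\asymp\langle z\rangle+n$. By Stirling's formula, the $n$-th term of (3.2) is bounded on this disk by
$$C(1+n)^{\rho-1}(\langle z\rangle+n)^{\rho-1}e^{-(\rho-5/32)t}.$$
Cauchy's estimate for its $d$-th derivative supplies a factor $C(\eta+n)^{-d}$.

Since $\eta\le\langle z\rangle$, we have $(\langle z\rangle+n)^{\rho-1}\le\langle z\rangle^{\rho-1}(1+n/\eta)^{(\rho-1)_+}$. It remains to note that
$$\sum_n(1+n)^{\rho-1}(1+n/\eta)^{(\rho-1)_+-d}\lesssim\eta^\rho.\qquad∎$$

**Lemma 4.2.** *Let $F_z(\xi)=\partial_z^d(\xi^2+z^2)^{-1}$, let $\delta>0$ and $1\le s\le\infty$. For $\operatorname{Re}z\ge\delta$,*
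$$\|F_z\|_{L_s(\nu)}\le C_\delta\,\langle z\rangle^{(d-1)/s-1}\eta(z)^{1/s-1-d}.$$

*Proof.* Put $u=|\xi-|\operatorname{Im}z||$. Leibniz' rule for $(z+i\xi)^{-1}(z-i\xi)^{-1}$ gives
$$|F_z(\xi)|\le C_\delta(\langle z\rangle+\xi)^{-1}(\eta+u)^{-1-d}.$$
This settles $s=\infty$. For $s<\infty$, use $(\langle z\rangle+\xi)^{d-1-s}\lesssim\langle z\rangle^{d-1-s}(1+u/\eta)^{d-2}$ and integrate in $u$. ∎

### 4.2. Schatten norm estimates

**Proposition 4.3.** *Let $2<q_1,q_2<\infty$ and $1/q=1/q_1+1/q_2$. Assume*
$$q>\frac d2,\qquad q\le s\le\min(q_1,q_2),\qquad \frac dq-\frac{d-1}s<1. \tag{4.1}$$
*There is $\varepsilon\in(0,1/8]$ with the following property. For $W_j\in L_{q_j}$, the function $W_1R(z)W_2$ extends holomorphically, with values in $\mathcal S_s$, to a neighbourhood of $\{\operatorname{Re}z\ge-\varepsilon\}$. On this half-plane,*
$$\|W_1R(z)W_2\|_{\mathcal S_s}\lesssim\langle z\rangle^{\frac{d-1}s-1}\,\eta(z)^{\frac dq-\frac{d-1}s-1}\,\|W_1\|_{q_1}\|W_2\|_{q_2}.$$

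*Proof.* By density we may take $W_1,W_2$ simple. For $P=(1/q_1,1/q_2,1/s)$ consider the inequality
$$\|W_1Q(z)W_2\|_{\mathcal S_s}\lesssim\langle z\rangle^{\frac{d-1}s-1}\eta(z)^{\frac d{q_1}+\frac d{q_2}-\frac{d-1}s-1-d}\|W_1\|_{q_1}\|W_2\|_{q_2}. \tag{4.2}$$
Its exponents are affine in $P$. It holds in three cases.

1. Let $P\in\Pi=\{(\alpha_1,\alpha_2,\alpha_1+\alpha_2):0\le\alpha_j\le\frac12\}$ and $\operatorname{Re}z\ge\delta>0$. Use (3.1) and Lemma 4.2.
2. Let $P=A_1=(\frac12,\frac12,\frac12)$ and $\operatorname{Re}z\ge-\frac18$. Use the uniform kernel bound in Lemma 4.1.
3. Let $P=A_2=(\frac14,\frac14,\frac12)$ and $\operatorname{Re}z\ge-\frac18$. By case 1 we may assume $\operatorname{Re}z\le1$. Since $2\rho-5/16>\rho$, Lemma 4.1 and (3.3) give
$$\|W_1Q(z)W_2\|_{\mathcal S_2}^2\lesssim\langle z\rangle^{2\rho-2}\iint|W_1(x)|^2e^{-(2\rho-5/16)\operatorname{dist}(x,x')}|W_2(x')|^2\lesssim\langle z\rangle^{2\rho-2}\|W_1\|_4^2\|W_2\|_4^2.$$

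The point $P$ of the proposition can be written as $(1-\theta)P'+\theta A$ with $P'\in\Pi$ and $0<\theta<1$. If $s>q$, take $A=A_1$ and $\theta=2(1/q-1/s)$. If $s=q$, take $A=A_2$ and $\theta$ small.

Let $\operatorname{Re}z\ge-\theta/32$. Denote by $\alpha_j(w)$ the $j$-th coordinate of $(1-w)P'+wA$, and put $W_{j,w}=\operatorname{sgn}(W_j)|W_j|^{q_j\alpha_j(w)}$. We apply complex interpolation (Appendix (c)) to
$$w\mapsto e^{(w-\theta)^2}\,W_{1,w}\,Q\Big(z+\frac{\theta-w}{16}\Big)\,W_{2,w},\qquad 0\le\operatorname{Re}w\le1.$$
On $\operatorname{Re}w=0$ the argument of $Q$ has real part at least $\theta/32$, so case 1 applies. On $\operatorname{Re}w=1$ it has real part at least $-1/8$, so case 2 or 3 applies. The shift changes $\eta$ by a bounded factor and $\langle z\rangle$ by a factor at most $C(1+|\operatorname{Im}w|)$, which the Gaussian absorbs. This proves (4.2) at $P$ for $\operatorname{Re}z\ge-\theta/32$.

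For $z\in\mathbb C_+$, Taylor's formula at infinity reads
$$W_1R(z)W_2=\frac{(-1)^d}{(d-1)!}\int_0^\infty t^{d-1}\,W_1Q(z+t)W_2\,dt.$$
We use the right side to define the extension. Put $e_1=(d-1)/s-1$ and $e_2=d/q-(d-1)/s-1$. By (4.1), $e_2<0$ and $e_1+e_2<0$. Therefore
$$\int_0^\infty t^{d-1}(\langle z\rangle+t)^{e_1}(\eta+t)^{e_2-d}dt\le\langle z\rangle^{e_1}\eta^{e_2}\int_0^\infty u^{d-1}(1+u)^{(e_1)_++e_2-d}du\lesssim\langle z\rangle^{e_1}\eta^{e_2}.$$
The proposition follows with $\varepsilon=\theta/64$. ∎

Let $B(z)=\operatorname{sgn}(V)|V|^{1/2}R(z)|V|^{1/2}$ be the Birman–Schwinger operator. Call $s$ *admissible* if $r\le s\le2r$ and $d/r-(d-1)/s<1$. The value $s=r$ is always admissible. For admissible $s$ and $\operatorname{Re}z\ge-\varepsilon$ we have
$$\|B(z)\|_{\mathcal S_s}\lesssim\|V\|_r\,\langle z\rangle^{\frac{d-1}s-1}\eta(z)^{\frac dr-\frac{d-1}s-1}. \tag{4.3}$$

## 5. Proof of Theorem 2.1

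By Proposition 3.1 we may take $p=2$. For $r>(d+1)/2$ the value $s=2r$ is admissible. If $\rho^2-z^2$ is an eigenvalue, then $\|B(z)\|\ge1$, and (4.3) gives $\langle z\rangle^{r-\rho}\eta^{r-\rho-1}\lesssim\|V\|_r^r$.

For the converse we use a Knapp-type test function. Fix $z\in\mathbb C_+$, and put $X=\langle z\rangle$, $\eta=\eta(z)$ and $\tau=\log t$. Fix $0\ne\psi_0\in C_c^\infty(\mathbb R^d)$ and let
$$v=e^{(\rho+z)\tau}\psi,\qquad\psi=\psi_0\big(\eta\tau,(X\eta)^{1/2}y\big).$$
The support $\Omega$ of $v$ has volume $\asymp\eta^{-1}(X\eta)^{-\rho}$, and $|e^{(\rho+z)\tau}|\asymp1$ on it. Since
$$(L+z^2)v=-e^{(\rho+z)\tau}\big(\psi_{\tau\tau}+2z\psi_\tau+e^{2\tau}\Delta_y\psi\big),$$
we have $\|(L+z^2)v\|_2\lesssim X\eta\|v\|_2$. The compact operator $T=1_\Omega R(z)1_\Omega$ maps $(L+z^2)v$ to $v$. So $\sigma=\|T\|\gtrsim(X\eta)^{-1}$.

Next we use the antilinear eigenvalue problem for complex symmetric operators (cf. [16]). Let $J$ be complex conjugation. The kernel of $T$ is symmetric, so $(JT)^2=T^*T$. Choose $f_0\neq0$ with $T^*Tf_0=\sigma^2f_0$. Put $f=\sigma f_0+JTf_0$, or $f=if_0$ if that sum vanishes. Then $f\neq0$ and $Tf=\sigma\bar f$.

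Set $V=-f/(\sigma\bar f)$ where $f\ne0$, and $V=0$ elsewhere. The function $u=R(z)f$ satisfies $Vu=-f$, so $(L+z^2+V)u=0$. Finally,
$$\|V\|_r^r\le\sigma^{-r}\operatorname{vol}(\Omega)\lesssim X^{r-\rho}\eta^{r-\rho-1}.\qquad∎$$

This construction works for every $r>d/2$.

## 6. An abstract Lieb–Thirring estimate

We start from a classical consequence of Jensen's formula.

**Lemma 6.1.** *Let $f$ be holomorphic in $\mathbb C_+$ and continuous on its closure, with $f(w)=1+O(|w|^{-\alpha})$ at infinity for some $\alpha>1$. Then its zeros $w_j\in\mathbb C_+$ satisfy*
$$\sum_j\operatorname{Re}w_j\le\frac1{2\pi}\int_{\mathbb R}\log^+|f(it)|\,dt.$$

*Proof.* For large $x>0$ the Poisson–Jensen inequality gives
$$\log|f(x)|+\sum_j\log\Big|\frac{x+\bar w_j}{x-w_j}\Big|\le\frac1{\pi x}\int\log^+|f(it)|\,dt.$$
Multiply by $x$, let $x\to\infty$, and use Fatou's lemma. ∎

**Theorem 6.2.** *Let $0<\varepsilon\le1/2$ and $\beta>(d+1)/2$. Let $\Lambda:(0,\infty)\to[0,\infty)$ be such that $T^\beta\Lambda(T)$ is nonincreasing and $\Lambda(T/2)\le C_0\Lambda(T)$. Suppose that $D$ is holomorphic near $\{\operatorname{Re}z\ge-\varepsilon\}$ and that on this half-plane*
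$$\log\big(1+|D(z)-1|\big)\le\langle z\rangle^{d-1}\eta(z)\,\Lambda\big(\langle z\rangle\eta(z)\big). \tag{6.1}$$
*Then, for $1\le Y\le X$, the number of zeros of $D$ in*
$$\mathcal B(X,Y)=\{z\in\mathbb C_+:X\le\langle z\rangle<2X,\ Y\le\eta(z)<2Y\}$$
*is at most $CX^d\Lambda(XY)$, where $C$ depends only on $d,\varepsilon,\beta,C_0$.*

*Proof.* Choose $\delta\in(0,1)$ with $\alpha=(1-\delta)(2\beta-d)>1$. On $\overline{\mathbb C_+}$ define
$$g(w)=w\big(1+\sqrt{1+w^2}\big)^{-\delta}.$$
The image of $g$ has a flat boundary near $0$ and is asymptotic to a sector of opening less than $\pi$. We need three properties.

* We have $|g(w)|\le|w|$ and $\operatorname{Re}g\ge0$. The latter holds because $\arg(1+\sqrt{1+w^2})$ lies between $0$ and $\arg w$.
* We have $\operatorname{Re}g(w)\asymp|g(w)|\asymp|w|^{1-\delta}$ for all large $w$, and also for $w=it$ with $|t|\ge2$. Indeed, $g(w)\sim w^{1-\delta}$ at infinity, and $\operatorname{Re}g(it)=|t|^{1-\delta}\sin(\delta\arccos|t|^{-1})$ for $|t|\ge1$.
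* Near $0$, $g$ is conformal and preserves the imaginary axis, with $g'(0)=2^{-\delta}$. So there is $c_0>0$ such that every $\zeta\in\mathbb C_+$ with $|\zeta|\le c_0$ equals $g(w)$ for some $w$ with $\operatorname{Re}w\ge\frac12\operatorname{Re}\zeta$.

Fix $z_*$ with $\operatorname{Re}z_*\ge-\varepsilon$, and put $X_*=\langle z_*\rangle$, $Y_*=\eta(z_*)$. Define
$$z(w)=z_*+\tfrac14X_*g(w),\qquad f(w)=D(z(w)),\qquad M=X_*^{d-1}Y_*\Lambda(X_*Y_*).$$

If $|w|\le2$, then $\langle z(w)\rangle\asymp X_*$ and $\eta(z(w))\ge Y_*$. Since $T\Lambda(T)$ is nonincreasing, (6.1) gives $\log^+|f(w)|\lesssim M$.

If $w$ is large, or $w=it$ with $|t|\ge2$, then $\langle z(w)\rangle\asymp\eta(z(w))\asymp X_*|w|^{1-\delta}$. In this case
$$\log(1+|f(w)-1|)\lesssim X_*^d\Lambda(X_*^2)|w|^{-\alpha}\le M|w|^{-\alpha}.$$

Lemma 6.1 and the third property of $g$ show that the zeros $z_j$ of $D$ satisfy
$$\sum_{|z_j-z_*|\le c_0X_*/4}(\operatorname{Re}z_j-\operatorname{Re}z_*)_+\lesssim X_*^dY_*\Lambda(X_*Y_*). \tag{6.2}$$

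Now let $z_0\in\mathcal B(X,Y)$ and take $z_*=z_0-2cY$, where $c=c(\varepsilon,c_0)>0$ is small. Then $\operatorname{Re}z_*\ge-\varepsilon$, $X_*\asymp X$ and $Y_*\asymp Y$. Every zero in the rectangle
$$|\operatorname{Re}(z-z_0)|\le cY,\qquad|\operatorname{Im}(z-z_0)|\le cX$$
contributes at least $cY$ to (6.2). So this rectangle contains $\lesssim X^d\Lambda(XY)$ zeros. A bounded number of such rectangles covers $\mathcal B(X,Y)$. ∎

## 7. Proof of the inequalities in Theorems 2.2 and 2.3

By Proposition 3.1 it suffices to treat $p=2$. Fix a large integer $m\ge2r$ and put
$$D(z)=\det\big(I-(-B(z))^m\big)=\prod_{\omega^m=1}{\det}_m\big(I+\omega B(z)\big).$$
By Appendix (a), $D$ vanishes at each $z_j$ to an order at least its algebraic multiplicity. Let $\mu_n(\cdot)$ denote singular values. Weyl's inequality (Appendix (b)) gives
$$\log\big(1+|D(z)-1|\big)\le E(z):=\sum_n\log\big(1+\mu_n(B(z))^m\big). \tag{7.1}$$
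Note that $\log(1+t^m)\lesssim t^s$ for all $t\geq0$ if $0<s\le m$. Each proof below uses Proposition 4.3 for finitely many exponents, and $\varepsilon$ denotes the smallest of the corresponding values.

### 7.1. Sufficiency of (2.2)

Choose $(d+1)/2<\beta<r<\beta'\le m$, and put
$$\phi(t)=\min(t^\beta,t^{\beta'}),\qquad\Lambda(T)=\int_{\mathbb H}\phi(|V|/T).$$

Fix $z$ with $\operatorname{Re}z\ge-\varepsilon$, and write $T=\langle z\rangle\eta(z)$ and $M=\langle z\rangle^{d-1}\eta(z)$. Split each of the two multiplication operators in $B$ according to $|V|>T$ or $|V|\le T$. Each piece $W$ satisfies
$$\|W\|_{q_j}\le T^{1/2}\Lambda(T)^{1/q_j},$$
with $q_j=2\beta$ for the large part and $q_j=2\beta'$ for the small part.

Thus $B(z)=B_1+\dots+B_4$. We apply Proposition 4.3 to each $B_i$ with $s=q$. This gives exponents $s_i\in[\beta,\beta']$ with
$$\|B_i\|_{\mathcal S_{s_i}}\lesssim M^{1/s_i}\,T^{-1}\cdot T\Lambda(T)^{1/s_i}=(M\Lambda(T))^{1/s_i}.$$
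Ky Fan's inequality and the bound $\phi(t)\le t^{s_i}$ yield
$$E(z)\lesssim\sum_n\phi\big(\mu_n(B(z))\big)\lesssim\sum_{i=1}^4\|B_i\|_{\mathcal S_{s_i}}^{s_i}\lesssim M\Lambda(T).$$

So Theorem 6.2 applies with a constant multiple of $\Lambda$. Summing over the boxes $\mathcal B(2^{n-l},2^l)$ gives
$$\sum_j\eta(z_j)^a\langle z_j\rangle^b\lesssim\sum_{n\ge0}\Lambda(2^n)\sum_{0\le l\le n/2}2^{la+(n-l)(b+d)}.$$
The exponent in the inner sum is affine in $l$, with endpoint values $n(b+d)$ and $n(a+b+d)/2$. Condition (2.2) says that $b+d$ and $(a+b+d)/2$ are both at most $r$ and not both equal to $r$. Hence the inner sum is $\lesssim2^{nr}$.

Since $\beta<r<\beta'$, we have $\sum_n2^{nr}\phi(2^{-n}v)\lesssim v^r$ for $v\geq0$. This proves (2.1). ∎

### 7.2. The bound on $N_p(V)$

For $r\ge d$, take $a=b=0$ in (2.1). Now let $d/2<r<d$ and write $v=\|V\|_r$.

There is an admissible $s>d-1$. Indeed, take $s=r$ if $r>d-1$, and $s$ slightly larger than $d-1$ otherwise. For $m$ large, (4.3) then gives $D(z)=1+O(|z|^{-2})$ on $\operatorname{Re}z\ge-\varepsilon$.

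Apply Lemma 6.1 to $D(w-\varepsilon)$. Every $z_j$ contributes at least $\varepsilon$, so
$$N_2(V)\lesssim\int_{\mathbb R}E(-\varepsilon+it)\,dt.$$
For admissible $s$, (4.3) and (7.1) give
$$E(-\varepsilon+it)\lesssim\min(Z_s^s,Z_s^m),\qquad Z_s=v\,\tau^{(d-1)/s-1},\quad\tau=1+|t|.$$

If $r>d^2/(2d-1)$, some $s>d$ is admissible. Using this value together with $s=r$, we obtain
$$N_2(V)\lesssim\int_0^\infty\min\big(v^r\tau^{d-1-r},\,v^s\tau^{d-1-s}\big)\,d\tau=Cv^d.$$

If $r\le d^2/(2d-1)$, then $s_0=(d-1)r/(d-r)$ lies in $(d-1,d]$, and every $s$ slightly below $s_0$ is admissible. For $m$ large,
$$N_2(V)\lesssim\int_0^\infty\min(Z_s^s,Z_s^m)\,d\tau=Cv^{s/(s-d+1)}.$$
The exponent tends to $r/(2r-d)$ as $s\uparrow s_0$.

Each of these bounds forces $N_2(V)=0$ for small $v$, so it implies the bounds with larger exponents. ∎

**Remark 7.1.** The argument also has a Euclidean consequence. On $\mathbb R^d$, $d\ge2$, the Kato–Seiler–Simon inequality gives the bound of Proposition 4.3 for $s=q$ and $z\in\mathbb C_+$, with $|z|$ and $\operatorname{Re}z$ in place of $\langle z\rangle$ and $\eta(z)$. So Section 7.1 applies to $D(1+z)$. After scaling, for every $X>0$ there are $\lesssim X^d\Lambda(X^2)$ eigenvalues $-z^2$ with $|z|\asymp\operatorname{Re}z\asymp X$. Summing over dyadic $X$ gives
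$$\sum_{|\operatorname{Im}\lambda_j|\ge c\operatorname{Re}\lambda_j}|\lambda_j|^\gamma\le C\int_{\mathbb R^d}|V|^{\gamma+d/2},\qquad c>0,\quad\gamma>\tfrac12.$$
In [13] this is proved for $\gamma\ge1$, and smaller $\gamma$ is left open. See [5] for recent work on that question.

## 8. Proof of optimality

From now on $t$ denotes the distance to a fixed origin, and $V=V(t)$ is bounded. Let $Y_\ell$ be a spherical harmonic of degree $\ell$. The function $(\sinh t)^{-\rho}u(t)Y_\ell$ is an eigenfunction with eigenvalue $\rho^2+k^2$ if
$$-u''+(U_\ell+V)u=k^2u,\qquad U_\ell=\frac{(\ell+\rho)(\ell+\rho-1)}{\sinh^2t}, \tag{8.1}$$
where $u\sim t^{\ell+\rho}$ at $0$ (the *regular* solution) and $u\in L_2$. For $\operatorname{Im}k>0$ the corresponding parameter is $z=-ik$.

### 8.1. An imaginary shell

This example adapts the imaginary step potentials of [7, 6].

**Proposition 8.1.** *There is $c>0$ with the following property. Let $V=ih\,1_{\{1<t<2\}}$ with $h$ large, and let $h^{2/3}\le X\le ch/\log h$. Then $H_2$ has $\gtrsim X^d$ eigenvalues with $|z_j|\asymp X$ and $\operatorname{Re}z_j\asymp h/X$.*

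*Proof.* Let $1\le\ell\le c_1X$, with $c_1$ so small that $0\le U_\ell\le X^2/100$ for $t\ge1/2$. Put
$$k^2=\zeta^2+ih,\qquad\zeta\in\Omega=\{X\le\operatorname{Re}\zeta\le2X,\ |\operatorname{Im}\zeta|\le2\log X\}.$$
For small $c$ we have $\operatorname{Im}k^2\in[h/2,2h]$. All error terms below are uniform in $X,\ell,\zeta$ as $h\to\infty$.

The wave numbers inside and outside the shell are $\xi=(\zeta^2-U_\ell)^{1/2}$ and $\tilde\xi=(k^2-U_\ell)^{1/2}$. For $t\ge1/2$ both have modulus and real part $\asymp X$, and $\operatorname{Im}\tilde\xi\asymp h/X$.

The function $\operatorname{Im}\xi$ does not change sign, and $\int_{1/2}^\infty|\xi^{-1/2}(\xi^{-1/2})''|\,dt=O(1/X)$. So the Liouville–Green theorem [20, Chapter 6, Theorem 11.1] provides solutions on $[1,2]$ with
$$u_\pm=\xi^{-1/2}e^{\pm i\int_1^t\xi}\big(1+O(1/X)\big),\qquad u_\pm'=\pm i\xi^{1/2}e^{\pm i\int_1^t\xi}\big(1+O(1/X)\big).$$
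In the same way there are solutions $\tilde u_\pm$, formed with $\tilde\xi$, on $[1/2,1]$ and on $[2,\infty)$. In each case the phase integral starts at the left endpoint. We write $\xi_j=\xi(j)$ and $\tilde\xi_j=\tilde\xi(j)$.

*Boundary conditions.* On $[2,\infty)$ the decaying solution is $\tilde u_+$. Its logarithmic derivative at $2$ is $y_2=i\tilde\xi_2+O(1)$.

For $t\le1$ the regular solution satisfies
$$\operatorname{Im}(u'\bar u)=-\operatorname{Im}k^2\int_0^t|u|^2<0.$$
So $y=u'/u$ has negative imaginary part, and $|i\tilde\xi-y|\gtrsim X+|y|$ at $t=1/2$. It follows that $u=c_+\tilde u_++c_-\tilde u_-$ on $[1/2,1]$ with $|c_+|\lesssim|c_-|$. For small $c$ we have $|\tilde u_+(1)/\tilde u_-(1)|\le1/X$. Hence $y_1:=y(1)=-i\tilde\xi_1+O(1)$.

Both $y_1$ and $y_2$ are holomorphic in $\zeta$.

*The eigenvalue equation.* Let $v$ solve (8.1) on $[1,2]$ with $v(1)=1$ and $v'(1)=y_1$. Put $\mathcal W_j(u)=u'(j)-y_ju(j)$. Every zero of the holomorphic function $F(\zeta)=\mathcal W_2(v)$ gives an eigenvalue. We have
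$$F=\frac{\mathcal W_1(u_+)\mathcal W_2(u_-)-\mathcal W_1(u_-)\mathcal W_2(u_+)}{2i\,(1+O(1/X))}.$$
With $\theta=\int_1^2\xi\,dt$,
$$\mathcal W_1(u_\pm)=i\xi_1^{-1/2}\big(\tilde\xi_1\pm\xi_1+O(1)\big),\qquad\mathcal W_2(u_\pm)=-i\xi_2^{-1/2}e^{\pm i\theta}\big(\tilde\xi_2\mp\xi_2+O(1)\big).$$
Moreover,
$$\tilde\xi_j+\xi_j=2\xi_j(1+o(1)),\qquad\tilde\xi_j-\xi_j=\frac{ih}{2\xi_j}(1+o(1)).$$
Since $h/X\to\infty$, the $O(1)$ terms are negligible. Therefore
$$\frac{i\,e^{i\theta}F}{2(\xi_1\xi_2)^{1/2}}=1+o(1)+e^{2i\Theta}(1+o(1)),\qquad\Theta(\zeta)=\theta+i\log\frac{4\xi_1\xi_2}h.$$

*Counting the zeros.* On $\Omega$ we have
$$|\Theta'-1|\le\tfrac14,\qquad|\operatorname{Re}(\Theta-\zeta)|\le X/10,\qquad|\operatorname{Im}(\Theta-\zeta)|\le\tfrac14|\operatorname{Im}\zeta|+\log X.$$
The last bound uses that $\theta$ is real for real $\zeta$ and that $1\le|4\xi_1\xi_2/h|\le X$.

So $\Theta$ is injective. By the contraction principle, its image contains the rectangle $[1.2X,1.8X]+i[-1,1]$. Apply Rouché's theorem in the variable $\Theta$, on circles of radius $1/2$ around the points of $\pi(\mathbb Z+\frac12)$. This gives $\gtrsim X$ zeros of $F$. For each of them $|k|\asymp X$ and $\operatorname{Im}k\asymp h/X$.

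Finally, the spherical harmonics with $1\le\ell\le c_1X$ span a space of dimension $\gtrsim X^{d-1}$. ∎

### 8.2. A concentrated potential

**Proposition 8.2.** *Let $r>d/2$ and $0<\tau<1$. For large $n$ there is $V$ with $\|V\|_r^r\lesssim n^{2r-d+d\tau}$ such that $H_2$ has $\gtrsim n$ eigenvalues with $\operatorname{Re}z_j\asymp\log n$.*

*Proof.* Let $\delta=n^{\tau-1}$. Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Put
$$V=in^2\chi(t/\delta)+n^{-1}1_{\{t<1\}}+1_{\{t<2\}}-U_0\,1_{\{t>\delta\}}.$$
Then $\|V\|_r^r\lesssim n^{2r}\delta^d+\delta^{d-2r}+1\lesssim n^{2r-d+d\tau}$.

Take $\ell=0$ and $k^2=\zeta^2+1$, where $n\le\operatorname{Re}\zeta\le2n$ and $|\operatorname{Im}\zeta-\frac12\log n|\le1$. On $[\delta,1]$ the regular solution satisfies
$$u''=-\xi^2u,\qquad\xi^2=\zeta^2-n^{-1}-in^2\chi(t/\delta).$$
Here $|\xi|\asymp\operatorname{Re}\xi\asymp n$ and $\operatorname{Im}\xi\le\log n$. We show that $u$ is almost purely outgoing at $t=1$. Let $y=u'/u$.

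We have
$$\operatorname{Im}(u'\bar u)(\delta)=(n^2-\operatorname{Im}k^2)\int_0^\delta|u|^2>0.$$
On $[\delta,2\delta]$ the function $\xi$ is constant, and $u=c_+e^{i\xi(t-\delta)}+c_-e^{-i\xi(t-\delta)}$. Since $\operatorname{Im}y(\delta)>0$, the ratio $c_-/c_+=(i\xi-y(\delta))/(i\xi+y(\delta))$ is bounded. On this interval $-\operatorname{Im}\xi\gtrsim n$, and $n\delta=n^\tau$. Hence $y(2\delta)=i\xi+O(n^{-10})$.

On $[2\delta,1]$ we compare $y$ with an approximate solution of the Riccati equation $y'+y^2+\xi^2=0$. Put
$$y_0=i\xi,\qquad y_{j+1}=i(\xi^2+y_j')^{1/2}.$$
By induction, $\partial_t^l(y_{j+1}-y_j)=O\big(n(n\delta)^{-j-1}\delta^{-l}\big)$ for all $j,l$. Also $y_j=i\xi$ at $t=2\delta$ and for $t\ge3\delta$. For a sufficiently large fixed $J$,
$$y_J'+y_J^2+\xi^2=(y_J-y_{J-1})'=O(n^{-10}).$$
So $e=y-y_J$ satisfies $e'=-2y_Je-e^2+O(n^{-10})$, where
$$-\operatorname{Re}y_J\le\log n+C\delta^{-1}1_{[2\delta,3\delta]}.$$
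Gronwall's inequality and a continuity argument give $e=O(n^{-8})$ on $[2\delta,1]$. Thus
$$y(1)=i(\zeta^2-n^{-1})^{1/2}+O(n^{-8}).$$

On $[1,2]$ write $u=a_+e^{i\zeta(t-1)}+a_-e^{-i\zeta(t-1)}$. Then
$$\frac{a_-}{a_+}=\frac{i\zeta-y(1)}{i\zeta+y(1)}=\frac{1+o(1)}{4n\zeta^2}.$$
This solution continues as a multiple of $e^{ikt}$ for $t>2$ exactly when
$$\frac{a_-}{a_+}\,e^{-2i\zeta}=\frac{\zeta-k}{\zeta+k}=-\frac{1+o(1)}{4\zeta^2}.$$
The eigenvalue equation is therefore $ne^{2i\zeta}=-1+o(1)$, with a holomorphic error term. By Rouché's theorem it has $\gtrsim n$ solutions. For each of them $\operatorname{Im}k\asymp\log n$. ∎

### 8.3. Conclusion of the proofs

The eigenvalues in Propositions 8.1 and 8.2 have $\operatorname{Re}z_j\to\infty$. By Proposition 3.1 they are therefore eigenvalues of $H_p$ as well.

*Theorem 2.2.* Suppose that $N_p(V)\le C\|V\|_r^\kappa$ for all $V$.

* Let $V$ be a large negative constant on $n$ disjoint unit balls and zero elsewhere. The min–max principle gives at least $n$ negative eigenvalues, and these lie outside $\Sigma_p$. Since $\|V\|_r^r\asymp n$, we get $\kappa\ge r$.
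* Proposition 8.1 gives $(h/\log h)^d\lesssim h^\kappa$, so $\kappa\ge d$.
* Proposition 8.2 with $\tau\to0$ gives $\kappa\ge r/(2r-d)$.

Hence $\kappa\ge\kappa(r)$. ∎

*Theorem 2.3.* Suppose that (2.1) holds. The construction of Section 5 with large real $z$ gives $z^{a+b}\lesssim z^{2r-d}$. Hence $a+b\le2r-d$.

For the potential of Proposition 8.1, the eigenvalues with $|z_j|\asymp X$ contribute $\gtrsim(h/X)^aX^{b+d}$ to the left side of (2.1). The right side is $\asymp h^r$. Taking $X=ch/\log h$ gives $b\le r-d$.

If $(a,b)=(r,r-d)$, every $X$ in the range of Proposition 8.1 contributes $\gtrsim h^r$. That range contains $\asymp\log h$ values of $X$ whose sets of eigenvalues are disjoint. So the left side of (2.1) is $\gtrsim h^r\log h$, a contradiction. ∎

## Appendix. Facts from operator theory

**(a)** Suppose that $|V|^{1/2}(L+1)^{-1/2}$ is compact. Then the form sum $H_2$ is m-sectorial, its essential spectrum is $\Sigma_2$, and its remaining spectrum consists of discrete eigenvalues. Suppose also that $B$ is holomorphic on $\mathbb C_+$ with values in $\mathcal S_m$, $m\in\mathbb N$. Then $\rho^2-z^2$ is an eigenvalue if and only if $\det_m(I+B(z))=0$, and the algebraic multiplicity equals the order of this zero. See [12, Lemma 3.2, Proposition 4.1, Appendix B].

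**(b)** Weyl's inequality gives $\prod_n(1+|\lambda_n(A)|^m)\le\prod_n(1+\mu_n(A)^m)$ for $A\in\mathcal S_m$. Ky Fan's inequality states that $\mu_{i+j-1}(A+A')\le\mu_i(A)+\mu_j(A')$. See [21, Chapter 1].

**(c)** Let $T(w)$ be an operator family that is bounded and continuous on $0\le\operatorname{Re}w\le1$ and holomorphic inside. Suppose that $\|T(w)\|_{\mathcal S_{s_j}}\le M_j$ on $\operatorname{Re}w=j$ for $j=0,1$. Then $\|T(\theta)\|_{\mathcal S_s}\le M_0^{1-\theta}M_1^\theta$, where $1/s=(1-\theta)/s_0+\theta/s_1$. See [21, Chapter 2].
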